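# Invariant forms and semi-ampleness over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keel proved that a line bundle $L$ on a proper algebraic space over $\overline{\mathbb F}_p$ is semi-ample exactly when its pullback along a proper surjection is semi-ample and $L$-equivalence is bounded. This note gives a short proof of the full statement. The required sections are obtained by multiplying the values of a polynomial over the classes of a finite equivalence relation on an affine cone. No pushout or quotient is constructed.

## §0 Introduction and statement of results

Let $\pi:Y\to X$ be a proper surjection and $L$ a line bundle on $X$. Suppose $\pi^*L$ is semi-ample, that is, has a globally generated positive power. When is the same true of $L$? Over the algebraic closure of a finite field, Keel found that the only obstruction is the length of chains of curves of degree zero.

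**0.0 Definition** ([Keel03, 0.0]). Let $L$ be nef on a proper algebraic space $X$. Call two points of $X$ **$L$-equivalent** if they coincide, or if both lie on a connected closed curve $C$ with $L\cdot C=0$. This relation is **bounded** if there is an $m$ such that, for any two distinct equivalent points, $C$ can be chosen with at most $m$ irreducible components.

**0.1 Theorem** ([Keel03, 0.1]). *Let $\pi:Y\to X$ be a surjection of proper algebraic spaces over $\overline{\mathbb F}_p$. A line bundle $L$ on $X$ is semi-ample if and only if $\pi^*L$ is semi-ample and $L$-equivalence is bounded.*

The statement makes sense because $L$ is nef whenever $\pi^*L$ is. An example of Kollár shows that boundedness is needed, see [Keel03, §5].

Keel's proof passes to the normalisation, inducts on the conductor, and glues by means of a polarized pushout. The pushout is built by a second induction. This uses Artin's pinching theorem, pushouts along universal homeomorphisms, quotients by finite groups and étale relations, and the fact that numerically trivial line bundles over $\overline{\mathbb F}_p$ are torsion.

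Much of that construction can now be replaced by [Kollár12, Theorem 6], which says that finite set-theoretic equivalence relations have quotients in characteristic $p$. This moves the work elsewhere, since that theorem is also proved by normalising and building pushouts inductively.

The proof given here uses none of these results. It has one induction, (0.6), and the step of that induction is to take a product of values of a polynomial. Reducible spaces, non-reduced spaces and algebraic spaces are all handled at once. The only special property of $\overline{\mathbb F}_p$ that it needs is that nonzero elements are roots of unity, and so it also gives:

**0.2 Theorem.** *Let $\pi:Y\to X$ be a surjection of proper algebraic spaces over any algebraically closed field of characteristic $p>0$. A line bundle $L$ on $X$ is semi-ample if and only if $\pi^*L$ is semi-ample, $L$-equivalence is bounded, and $L|_C$ is torsion for every reduced connected closed curve $C\subset X$ with $L\cdot C=0$.*

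The last condition is analogous to the "torsion combinatorial monodromy" of [BFMT25]. For a related criterion over $\mathbb C$, proved by gluing across the conductor, see [HuLiuShen26, 3.1].

### Content overview

The rest of §0 fixes conventions and states the result on invariant forms, (0.6), which is proved in §1. I deduce (0.1) in §2. The extra step needed for (0.2) is in §3.

**Notations and conventions.** The base field $k$ is algebraically closed of characteristic $p>0$, and $q,q'$ denote powers of $p$. A *space* is a separated algebraic space of finite type over $k$. A *point* is a $k$-point, and closed subsets carry the reduced structure. A *cone* is a nonempty closed subset of some $k^N$ that is stable under scalar multiplication; it may be reducible. A *form* is a homogeneous polynomial of positive degree.

**0.3 Standard facts.** Besides basic properties of proper and finite maps, I use only the following.

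1. Every proper space admits a surjection from a projective scheme (Chow's lemma, [Knutson71, IV.3.1]).
2. Two distinct points of an irreducible projective variety lie on an irreducible closed curve [Mumford70, §6]. Hence two distinct points of a connected projective scheme lie on a connected curve. Also, if $Y\to X$ is surjective with $Y$ projective, each irreducible closed curve in $X$ is the image of one in $Y$: in a dominating component of its preimage, join two points with different images.
3. For a map of schemes of finite type over $k$, images of constructible sets are constructible (Chevalley), and the number of irreducible components of a fibre is bounded [EGA, IV.9.7.9].

### Conical relations

**0.4 Definition.** A **conical relation** on a cone $V$ is a cone $S\subset V\times V$ such that, for $(v,w)\in S$, we have $v=0$ if and only if $w=0$. A function $f$ on $V$ is **$S$-invariant** if $f(v)=f(w)$ for all $(v,w)\in S$.

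**0.5 Lemma.** *A linear map whose kernel meets a cone $C$ only at the origin is finite on $C$. In particular both projections of a conical relation are finite, and a composite of conical relations is conical.*

*Proof.* By the Nullstellensatz, the quotient of $k[C]$ by the coordinates of the map is finite-dimensional. The graded Nakayama lemma gives the first claim. For composites, apply it to $(u,v,w)\mapsto(u,w)$ on the cone of triples with $(u,v)\in S$ and $(v,w)\in S'$. This shows that the image is closed. ∎

**0.6 Theorem: Invariant forms.** *Let $R$ be a conical equivalence relation on a cone $V$, and let $0\ne v\in V$. Then some $R$-invariant form is nonzero at $v$.*

The statement (0.6) can be deduced from Kollár's quotient theorem. What I add is a direct proof, together with the reduction of (0.1) to this affine statement.

Several ingredients are borrowed. Multiplying over an orbit to get an invariant is classical, see e.g. [KeelMori97, 5.1] for finite flat groupoids. Tuples that list an equivalence class are used in [KeelMori97, §4] and [Kollár12, Lemma 21]. Extending an invariant section from a boundary and then multiplying its translates is the pattern of [Fujino00]. Working on the cone is a version of lifting a gluing relation to the total space of a line bundle, as in [Kollár13, Ch. 9], [HaconXu16] and [Posva23].

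## §1 Proof of (0.6)

The characteristic enters through the following well known lemma, cf. [Kollár97, §6] and [BhattScholze17, §4]. I include a proof.

**1.1 Lemma.** *Let $h:W\to V$ be a proper surjection of spaces, $M$ a line bundle on $V$, and $s$ a section of $h^*M$. Suppose the value $s(w)\in M|_{h(w)}$ depends only on $h(w)$. Then for some $q$ there is a section $t$ of $M^{\otimes q}$ with $t(h(w))=s(w)^q$ for all points $w$.*

*Proof.* Suppose first that $V=\operatorname{Spec}A$ and $M$ is trivial. Only values at points matter, so we may take $V$ and $W$ reduced. Then $A\subset A[s]\subset H^0(W,\mathcal O_W)$, and these are finite $A$-modules. The supports of the modules $A[s^q]/A$ decrease as $q$ grows. After replacing $s$ by some $s^q$, they are all equal. We must show that they are empty.

Put $B=A[s]$. The map $W\to\operatorname{Spec}B$ is proper and dominant, hence surjective. So by hypothesis the finite map $\operatorname{Spec}B\to V$ is bijective on $k$-points. Its diagonal is then surjective, so it is radicial.

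If the common support is nonempty, localise at one of its minimal primes, and let $\mathfrak m$ be the maximal ideal of $A$. Now $\mathfrak m^rB\subset A$ for some $r$. The only prime of $B$ over $\mathfrak m$ is $\sqrt{\mathfrak mB}$, and its residue field is purely inseparable over $A/\mathfrak m$. So $s^q=a+b$ for some $q$, with $a\in A$ and $b\in\sqrt{\mathfrak mB}$. For large $q'$ we get $s^{qq'}=a^{q'}+b^{q'}\in A$, a contradiction.

In general, take an étale surjection $U\to V$ with $U$ affine and $M|_U$ trivial. The first case gives a section $t$ over $U$. Its two pullbacks to $U\times_VU$ have the same values, so they differ by a nilpotent. Hence some $t^{q'}$ descends to $V$. ∎

*Proof of (0.6).* We induct on $d=\dim V$. For $d=0$ there is no $v$, so let $d>0$.

By (0.5) the $R$-classes are finite of bounded size. Fix $n>0$ divisible by all their sizes. Let $W^\circ\subset V^n$ be the set of tuples that list all the members of one class, each equally often. Explicitly, $(v_1,\dots,v_n)\in W^\circ$ when

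- the $v_i$ are all equivalent,
- the equalities $v_i=v_j$ divide the indices into blocks of equal size, and
- no point equivalent to $v_1$ differs from every $v_i$.

By Chevalley's theorem $W^\circ$ is constructible. It is stable under scalars, so its closure $W$ is a cone. Since $R$ is closed, the entries of any tuple in $W$ are still equivalent to one another. Thus the first projection $h:W\to V$ is finite by (0.5), and it is clearly surjective.

The dense constructible set $W^\circ$ contains a dense open subset of $W$. So the closure $D$ of $(W\setminus W^\circ)\cup\{0\}$ is a cone of dimension less than $d$. Let $T\subset V$ be the union of the classes that meet $h(D)$. Both projections of $R$ are finite, so $T$ is also a cone of dimension less than $d$.

There is a form $f$ that is invariant on $T$ and has no zero in the class of $v$. If $v\in T$, this is the induction hypothesis for $R\cap(T\times T)$. If $v\notin T$, the class of $v$ is a finite set disjoint from the cone $T$, and we take a form that vanishes on $T$ and at no point of this set.

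Consider the regular function
$$F(v_1,\dots,v_n)=f(v_1)\cdots f(v_n)$$
on $W$. *Its value depends only on the class of $v_1$.* Indeed, if this class lies in $T$, then $f$ is constant on it and $F=f(v_1)^n$. If it does not, then the tuple lies in $W^\circ$, and so is determined by the class up to order.

In particular $F$ is constant on the fibres of $h$. By (1.1), $F^q=t\circ h$ for a regular function $t$ on $V$. This function is $R$-invariant and nonzero at $v$. It is homogeneous of degree $qn\deg f$, so it is the restriction of a form. ∎

## §2 Proof of (0.1)

**2.0 Notation.** For (2.1–2.3), assume that $\pi^*L$ is semi-ample and that $L$-equivalence is bounded by $m$. By (0.3.1) we may take $Y$ projective. After replacing $L$ by a power, Stein factorisation gives generating sections $s_1,\dots,s_N$ of $\pi^*L$ for which the map $g:Y\to\mathbb P^{N-1}$ has connected fibres. Let $V\subset k^N$ be the cone over $g(Y)$. For $0\neq v\in V$, write $[v]$ for the corresponding point of $g(Y)$.

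For $y\in Y$, evaluating the $s_i$ gives a linear injection
$$g_y:L^{-1}|_{\pi(y)}\longrightarrow k^N$$
whose image is the line $g(y)$. Put
$$S=\bigl\{(g_y(\xi),\,g_{y'}(\xi))\ :\ \pi(y)=\pi(y'),\ \ \xi\in L^{-1}|_{\pi(y)}\bigr\}\subset V\times V.$$
This set is closed: it is the cone over the image of the map $Y\times_XY\to\mathbb P^{2N-1}$ given by the two pullbacks of the $s_i$. So $S$ is a reflexive and symmetric conical relation. By (0.5), so are its iterated composites $S\subset S^2\subset S^3\subset\cdots$.

We need a conical equivalence relation containing $S$. Boundedness says that the $S^j$ stabilise up to scalars. The argument is essentially that of [Keel03, 2.3].

**2.1 Lemma.** *If $(v,w)\in S^j$ for some $j$, then $(v,\lambda w)\in S^{m+1}$ for some $\lambda\in k^*$.*

*Proof.* We may assume $v,w\neq0$. For $z\in g(Y)$ put $X_z=\pi(g^{-1}(z))$. By the definition of $S$, for nonzero $u,u'\in V$,
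$$X_{[u]}\cap X_{[u']}\neq\emptyset\iff(u,\lambda u')\in S\ \text{ for some }\lambda\in k^*.\tag{2.1.1}$$
Each fibre of $g$ is connected, and $\pi^*L$ is trivial on it. So by (0.3.2) any two points of $X_z$ are $L$-equivalent. Choose $x\in X_{[v]}$ and $x'\in X_{[w]}$. Applying (2.1.1) along an $S$-chain from $v$ to $w$ shows that $x$ and $x'$ are $L$-equivalent.

Hence they are joined by a chain of irreducible curves $C_1,\dots,C_r$ with $r\le m$, where $r=0$ if $x=x'$. Each $C_i$ has $L$-degree zero, since $L$ is nef. By (0.3.2), $C_i$ is the image of an irreducible curve in $Y$. That curve has $\pi^*L$-degree zero, so $g$ contracts it to a point $z_i$, and $C_i\subset X_{z_i}$. Thus consecutive members of
$$X_{[v]},\ X_{z_1},\ \dots,\ X_{z_r},\ X_{[w]}$$
meet. Applying (2.1.1) $r+1$ times gives $(v,\lambda w)\in S^{r+1}\subset S^{m+1}$. ∎

**2.2 Lemma.** *The set $\Lambda=\{\lambda\in k^*:(w,\lambda w)\in S^{2m+3}\text{ for some }w\ne0\}$ is finite.*

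*Proof.* The nonzero pairs $(w,w')\in S^{2m+3}$ with $w\wedge w'=0$ define a closed subset of $\mathbb P^{2N-1}$. On it $w$ never vanishes, so the ratio $w'/w$ is a regular function. A regular function on a projective scheme takes finitely many values. ∎

**2.3 Lemma.** *If $\Lambda$ consists of roots of unity, then $S$ is contained in a conical equivalence relation.*

*Proof.* By (2.2), $\Lambda$ generates a finite group $\mu\subset k^*$. Put
$$R_j=\{(v,\zeta w):(v,w)\in S^j,\ \zeta\in\mu\}.$$
This is a finite union of conical relations, so it is conical. Since $S$ is a reflexive and symmetric cone, $R_j$ is reflexive and symmetric, and $R_i\circ R_j=R_{i+j}$.

Let $(v,w)\in S^{m+2}$ be nonzero. By (2.1), $(v,\lambda w)\in S^{m+1}$ for some $\lambda$. Then $(w,\lambda w)\in S^{2m+3}$, so $\lambda\in\mu$, and therefore $(v,w)\in R_{m+1}$. Hence $R_{m+2}=R_{m+1}$. Composing repeatedly with $R_1$ gives $R_j=R_{m+1}$ for all $j\geq m+1$. So $R_{m+1}$ is transitive, and it contains $S$. ∎

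*Proof of (0.1).* Suppose $\pi^*L$ is semi-ample and $L$-equivalence is bounded, and use the notation of (2.0). Every nonzero element of $\overline{\mathbb F}_p$ is a root of unity, so (2.3) applies.

Let $x\in X$ and choose $y_0\in Y$ over it. By (0.6) there is an $S$-invariant form $f$, say of degree $e$, that is nonzero at $g(y_0)$. Consider the section $s=f(s_1,\dots,s_N)$ of $\pi^*L^{\otimes e}$. Its value at $y$, viewed as a function of degree $e$ on the line $L^{-1}|_{\pi(y)}$, is $f\circ g_y$. The $S$-invariance of $f$ says precisely that this depends only on $\pi(y)$. So (1.1) gives a section of $L^{\otimes eq}$ on $X$, and it is nonzero at $x$. Since $X$ is quasi-compact, finitely many such sections have no common zero. Raising them to a common degree shows that $L$ is semi-ample.

Conversely, suppose a power of $L$ defines a morphism $\phi$ from $X$ to a projective space. Then $\pi^*L$ is semi-ample. To prove boundedness we may take $Y$ projective. By (0.3.3) there is an $m$ such that each fibre of $\phi\circ\pi$ has at most $m$ irreducible components.

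Two distinct $L$-equivalent points lie in one connected component of a fibre of $\phi$. That component is a union of at most $m$ sets $\pi(G)$, with $G$ irreducible and projective. Pass from one point to the other through a chain of distinct such sets. In each set, the points of entry and exit either coincide or, by (0.3.2), lie on an irreducible curve in that set. These curves form a connected curve of $L$-degree zero, through both points, with at most $m$ components. ∎

## §3 Other base fields

*Proof of (0.2).* If $L$ is semi-ample, then $\phi$ is constant on each reduced connected curve of $L$-degree zero, so $L$ is torsion on that curve. The other two conditions follow as in §2.

For the converse, §2 used the assumption $k=\overline{\mathbb F}_p$ only to check the hypothesis of (2.3). So it is enough to show that each $\lambda\in\Lambda$ is a root of unity.

Take an $S$-chain $v_0,\dots,v_j=\lambda v_0$ of nonzero vectors. Write $v_{i-1}=g_{y_i}(\xi_i)$ and $v_i=g_{y_i'}(\xi_i)$, with $\pi(y_i)=\pi(y'_i)$. Put $y_{j+1}=y_1$ and $\xi_{j+1}=\lambda\xi_1$. Then
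$$g_{y'_i}(\xi_i)=v_i=g_{y_{i+1}}(\xi_{i+1})\qquad(1\le i\le j).$$
Let $D_i\subset g^{-1}([v_i])$ be a point or a connected closed curve containing $y_i'$ and $y_{i+1}$. Then $C=\bigcup\pi(D_i)$ is a point or a connected curve of $L$-degree zero. So some positive power $L^{\otimes e}|_C$ has a nowhere vanishing section $t$, which we view as a function of degree $e$ on the fibres of $L^{-1}|_C$.

The function $y\mapsto t(g_y^{-1}(v_i))$ is regular on $D_i$, hence constant. Thus $t(\xi_i)=t(\xi_{i+1})$ for each $i$. It follows that $t(\xi_1)=t(\lambda\xi_1)=\lambda^e\,t(\xi_1)$, so $\lambda^e=1$. ∎
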